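\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calQ}{{\cal Q}}
\newcommand{\calE}{{\cal E}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tmu}{\tilde{\mu}}

\begin{document}
\title{On the Complexity of Universal Wyner--Ziv Coding\\ for Individual Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation needed to compete, on every individual sequence, with the best $M$--state Wyner--Ziv encoder--decoder pair. The known universal schemes rely on searches that take time exponential in $M$. Our first result is that, although there are doubly exponentially many decoders of block length $\ell$, one explicit list of $2^{\ell^c}$ of them is within $\epsilon$ of optimal, in both rate and distortion, for every source. The exponent $c$ depends only on $\epsilon$, the side--information channel and the distortion measure, and in general it must grow as $\epsilon\to0$. Our second result is a deterministic universal code that loses at most $\epsilon$ relative to every $M$--state pair and runs in time $O(n)+2^{(\log M)^c}$ on inputs of length $n\ge M^c$. Hence universality in nearly linear time is possible whenever $\log\log M_n=o(\log\log n)$, whereas exhaustive search reaches only about $\log n$ states in polynomial time. We also show that no polynomial--time code can have the redundancy of the Lempel--Ziv algorithm in this setting, unless NP has randomized quasi--polynomial algorithms.
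\end{abstract}

\section{Introduction}

The theory of Ziv and Lempel \cite{Ziv78},\cite{ZL78} judges a compressor by comparing it, on each input, with the best finite--state machine for that input. Much of its appeal is that a fast algorithm passes the test. On $n$ symbols, the Lempel--Ziv (LZ) algorithm exceeds the rate of the best $M$--state lossless encoder by only $O((\log M+\log\log n)/\log n)$. Merhav and Ziv \cite{MZ} carried this theory over to Wyner--Ziv (W--Z) coding \cite{WZ76}, in which the reconstruction is lossy and the decoder alone sees the input through a known memoryless channel. They proved that block codes of length $\ell$ come within $O((\log M)/\ell)$ of every $M$--state pair. They also proved that universal coding is possible against $n^\theta$ states for $\theta<1$, but not in general for $\theta>1$.

Their work leaves open whether there is an efficient algorithm. One of their schemes examines all $M$--state pairs, at a cost of $2^{O(M\log M)}$. The other optimizes over reconstruction maps on blocks of length proportional to $\log M$, and the number of such maps is exponential in a power of $M$. Jalali, Verd\'u and Weissman \cite{JVW} gave a universal scheme based on a search over sliding--window maps, along with a low--complexity variant that they tested experimentally. Reani and Merhav \cite{RM} gave efficient on--line schemes that compete with classes of scalar codes. We know of no earlier scheme that competes with all $M$--state pairs in time subexponential in $M$. The underlying optimization is not convex, and for general channels the related information bottleneck problem is NP--hard \cite{BV}.

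This paper has two main results. The first is that almost all decoders are superfluous. For a memoryless channel and any $\epsilon>0$, a single list of $2^{{\rm poly}(\ell)}$ reconstruction maps attains the W--Z performance of \emph{every} source of block length $\ell$, within $\epsilon$ per letter. A converse shows that the degree of the polynomial must grow as $\epsilon\to0$. Behind the list is a structural property of noisy sequences. An arbitrary channel input can be split into components whose label is nearly determined by the output, and within which the output law is nearly that of a polynomial--size circuit.

The second result concerns the number of states $M_n$ that an efficient code can compete with. We construct a universal code whose design takes time quasi--polynomial in $M$ and whose operation takes time linear in $n$. It has vanishing loss, in nearly linear time, for $M_n=2^{(\log n)^{o(1)}}$. In the other direction, a loss of order $1/\log M$ is computationally hard to attain. Thus, under a standard complexity assumption, the LZ guarantee has no counterpart in W--Z coding.

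The structural property is in the spirit of Austin's decomposition into concentrated measures \cite{Austin} and of the regularity lemma of Trevisan, Tulsiani and Vadhan \cite{TTV}. The former does not bound the description length of the components. The latter only fools small tests, whereas coding needs closeness in relative entropy. Our proof uses the fact that Langevin dynamics quickly becomes locally stationary even when it mixes slowly \cite{BCESZ},\cite{LMRRW}, together with a regularization in the style of Lasry and Lions \cite{LL}. Polynomial approximation of high--dimensional laws is studied in \cite{Baliga} under bounds on curvature and posterior covariance; we make no assumption on the source. Other borrowed ideas are credited where they are used.

Section 2 sets up the problem. Section 3 treats the list of decoders, and Section 4 treats the universal code and its converse. One analytic lemma, on which Section 3 rests, is proved in the Appendix.

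\section{Notation and Problem Formulation}

The source, side--information and reproduction alphabets $\calX$, $\calY$, $\hat\calX$ are finite, with $|\calX|=\alpha$ and $|\calY|=\beta$. The side information is produced by a discrete memoryless channel (DMC) $W$. The distortion measure $\rho$ takes values in $[0,1]$ and is summed over the letters of a block. Both $W$ and $\rho$ are fixed and rational, and constants may depend on them. Logarithms are binary, and $h_2$ is the binary entropy function.

Unless stated otherwise, $X$ is a random block in $\calX^\ell$ and $Y\in\calY^\ell$ is the corresponding channel output. If $X\sim\nu$, the law of $Y$ is written $\nu W$. Auxiliary variables are finite valued, and $U\to X\to Y$ denotes a Markov chain. For a distribution $Q$ on $\calY^\ell$, let
\[
L_Q(x)=E[-\log Q(Y)\,|\,X=x].
\]

We use the finite--state model of \cite{MZ}. The encoder and the decoder start in fixed states and operate according to
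\[
u_i=f(s_i,x_i),\qquad s_{i+1}=g(s_i,x_i),
\]
\[
\hat x_{i-d}=f'(s_i',u_i,y_i),\qquad s'_{i+1}=g'(s'_i,u_i,y_i).
\]
Here $d$ is the delay, and $u_i$ is a possibly empty binary string from a prefix code determined by $s_i'$. A pair $(R,\Delta)$ is \emph{$M$--achievable} for $x^n$ if some encoder and decoder, with at most $M$ states each and with $d\le\log M$, produce at most $nR$ bits and satisfy $\sum_{i\le n-d}E\rho(x_i,\hat X_i)\le n\Delta$. A delay equal to a larger multiple of $\log M$ is covered by raising $M$ to a power.

A universal code consists of two algorithms. The encoder receives $x^n$, $M$ and a target $\Delta\in[0,1]$. The decoder receives the encoder's bits and $y^n$. The code has \emph{loss $\epsilon$ against $M$ states} if, whenever $(R,\Delta)$ is $M$--achievable for $x^n$, it uses at most $n(R+\epsilon)$ bits and has expected distortion at most $n(\Delta+\epsilon)$. Running time counts operations on words of $O(\log n)$ bits.

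\section{Short Lists of Decoders are as Good as All Decoders}

A \emph{test channel} for $X$ is a variable $U\to X\to Y$ together with maps $h_u:\calY^\ell\to\hat\calX^\ell$. Its rate is $I(X;U|Y)$ and its distortion is $E\rho(X,h_U(Y))$. A set of maps is \emph{$\epsilon$--complete} if, for every $X$, every test channel can be replaced by one whose maps all belong to the set, at an increase of at most $\epsilon\ell$ in rate and in distortion.

\begin{theorem}[Direct Theorem]\label{list}
For every $\epsilon>0$ there is a constant $c$ such that, for all $\ell\ge c$, one can tabulate in time $2^{\ell^c}$ a list $\calH$ of pairs $(Q,h)$ with the following properties. Each $h$ maps $\calY^\ell$ to $\hat\calX^\ell$. Each $Q$ is a positive distribution on $\calY^\ell$, and changing one letter of $y$ changes $\log Q(y)$ by at most $c$. For every $X$ and every test channel $(U,h_U)$, there is a random member $(Q,h)$ of $\calH$, with $(Q,h)\to X\to Y$, such that
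\begin{align}
I(X;Q,h)+EL_Q(X)-H(Y)&\le I(X;U|Y)+\epsilon\ell,\label{rate}\\
E\rho(X,h(Y))&\le E\rho(X,h_U(Y))+\epsilon\ell.\label{dist}
\end{align}
\end{theorem}

Since $EL_Q(X)\ge H(Y|Q,h)$, the left side of (\ref{rate}) is at least $I(X;Q,h|Y)$. So the maps in $\calH$ form an $\epsilon$--complete set. The models $Q$ serve to make the rate expression easy to optimize.

The proof uses two lemmas. By the \emph{output of a circuit} we mean the word in $\calY^\ell$ that a Boolean circuit produces from independent fair bits.

\begin{lemma}\label{core}
For every DMC $W$ and every $\kappa>0$ there is a constant $c$ with the following property. For all $\ell\ge c$ and every distribution $\nu$ on $\calX^\ell$, there is a distribution $\nu'\ll\nu$ such that:
\begin{itemize}
\item[(a)] $D(\nu'\|\nu)-D(\nu'W\|\nu W)\le\kappa\ell$;
\item[(b)] $\nu'W$ can be coupled with the output of a circuit of size at most $\ell^c$ so that the expected Hamming distance is at most $\kappa\ell$.
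\end{itemize}
\end{lemma}

The choice $\nu'=\nu$ satisfies (a), and a point mass satisfies (b). The lemma, proved in the Appendix, says that both can be had at once.

For rational $\kappa\le1/2$, let $\calQ(\kappa,c)$ be the set of laws obtained as follows: take the output of a circuit of size at most $\ell^c$, and replace each letter by a uniform one, independently with probability $\kappa$. All these laws can be tabulated exactly in time $2^{{\rm poly}(\ell)}$. Changing one letter changes their logarithms by at most $\log(\beta/\kappa)$.

\begin{lemma}\label{decomp}
For every DMC and every $\delta>0$ there are $\kappa$ and $c$ such that, for all $\ell\ge c$ and every $X$, some random $Q\in\calQ(\kappa,c)$ with $Q\to X\to Y$ satisfies
\begin{equation}\label{eqdecomp}
I(X;Q)+EL_Q(X)-H(Y)=I(X;Q|Y)+ED(P_{Y|Q}\|Q)\le\delta\ell.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The equality follows from $I(X;Q|Y)=I(X;Q)-I(Y;Q)$. For the inequality, let $P$ be the law of $X$ and restrict $x$ to its support. Given $\kappa$, take $c$ from Lemma \ref{core}. Let the distribution $\pi$ on $\calQ(\kappa,c)$ maximize $E\log Z(X)$, where $Z(x)=\sum_Q\pi(Q)2^{-L_Q(x)}$. Given $X=x$, draw $Q$ with probability $\pi(Q)2^{-L_Q(x)}/Z(x)$. Then
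\[
I(X;Q)+EL_Q(X)\le-E\log Z(X).
\]
Put $w=P/Z$. Moving $\pi$ towards a point mass cannot increase the objective, so
\begin{equation}\label{kkt}
\sum_xw(x)2^{-L_Q(x)}\le1\qquad\mbox{for all }Q\in\calQ(\kappa,c).
\end{equation}
Define
\[
F(\nu)=\sum_x\nu(x)\log\frac{\nu(x)}{w(x)}+H(\nu W).
\]
Since $F(P)=E\log Z(X)+H(Y)$, it suffices to prove that $\min F\ge-\delta\ell$.

Let $\nu$ be a minimizer. By stationarity, $\log[\nu(x)/w(x)]+L_{\nu W}(x)$ is constant on the support of $\nu$, and averaging shows that the constant is $F(\nu)$. Hence the distribution $\nu'$ of Lemma \ref{core} satisfies
\[
F(\nu')=F(\nu)+D(\nu'\|\nu)-D(\nu'W\|\nu W)\le F(\nu)+\kappa\ell.
\]
Let $Y'\sim\nu'W$ be coupled with the circuit output $Y^\circ$ as in (b), and let $Q\in\calQ(\kappa,c)$ come from this circuit. If $Y'$ and $Y^\circ$ differ in $k$ places, then $Q(Y')\ge P_{Y^\circ}(Y^\circ)(\kappa/\beta)^k(1-\kappa)^\ell$. By Fano's inequality, $H(Y^\circ)\le H(Y')+\ell[h_2(\kappa)+\kappa\log\beta]$. Therefore
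\[
E_{\nu'}L_Q\le H(\nu'W)+\omega(\kappa)\ell,
\]
where $\omega(\kappa)\to0$ as $\kappa\to0$. By (\ref{kkt}) and Jensen's inequality, $\sum_x\nu'(x)\log[\nu'(x)/w(x)]+E_{\nu'}L_Q\ge0$. Thus $F(\nu')\ge-\omega(\kappa)\ell$, and $F(\nu)\ge-[\omega(\kappa)+\kappa]\ell$. Take $\kappa$ small. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{list}.}
We turn a model into a decoder by revealing a few source letters, a device related to the pinning method of \cite{Montanari}. Fix a small rational $\sigma>0$. Let $S\subseteq\{1,\ldots,\ell\}$ contain each index independently with probability $\sigma$, independently of everything else. Then $Y^+=(Y,S,X_S)$ is the output of a DMC with input $X$.

Apply Lemma \ref{decomp} to this DMC, with $\delta=\sigma^3$, for each conditional law of $X$ given $U=u$. We obtain a random model $Q^+$, generated from $(U,X)$, such that
\begin{align}
I(X;Q^+|U)+E[-\log Q^+(Y^+)]&\le H(Y^+|U)+\sigma^3\ell,\label{p1}\\
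ED(P_{Y^+|U,Q^+}\|Q^+)&\le\sigma^3\ell.\label{p2}
\end{align}

Let $Q$ be the $Y$--marginal of $Q^+$. It inherits the bound on one--letter changes. Let $q_i(\cdot|y)$ be the conditional law under $Q^+$ of the revealed letter at position $i$, given three things: $Y=y$, the revealed set is $S\cup\{i\}$, and the revealed letters before position $i$ are $X_{S\cap[1,i-1]}$. Let the $i$th component of $h(y)$ minimize the expected distortion under $q_i(\cdot|y)$.

The pair $(Q,h)$ is determined by $(Q^+,S,X_S)$, so $(Q,h)\to X\to Y$. We let $\calH$ consist of all pairs that can arise in this way. There are at most $(\alpha+1)^\ell$ for each model $Q^+$, and all can be tabulated in time $2^{{\rm poly}(\ell)}$.

For the rate, observe that $Q(Y)\ge Q^+(Y^+)$ and
\begin{align*}
I(X;Q,h)&\le I(X;U)+I(X;Q^+|U)+\sigma\ell\log\alpha,\\
H(Y^+|U)&\le H(Y|U)+\ell[h_2(\sigma)+\sigma\log\alpha].
\end{align*}
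Together with (\ref{p1}) and the identity $I(X;U)+H(Y|U)-H(Y)=I(X;U|Y)$, these give (\ref{rate}) for small $\sigma$.

For the distortion, let $p_i$ be the true posterior of $X_i$ given $(U,Q^+,Y,S,X_{S\cap[1,i-1]})$. Neither $p_i$ nor $q_i$ depends on whether $i\in S$. The chain rule and (\ref{p2}) therefore give
\[
\sigma\sum_iED(p_i\|q_i)\le\sigma^3\ell.
\]
By Pinsker's inequality, the total variation distance between $p_i$ and $q_i$ is at most $\sigma$ on average. Deciding according to $q_i$ instead of $p_i$ thus costs at most $2\sigma$ per letter. Deciding according to $p_i$ is at least as good as using $h_U(Y)$. This proves (\ref{dist}). $\Box$

\medskip
The form of the bound on the list size cannot be improved.

\begin{theorem}[Converse Theorem]\label{listconv}
There are a DMC and a distortion measure with the following property. For every integer $d\ge1$ there is $\epsilon>0$ such that, for all large $\ell$, every $\epsilon$--complete set has more than $2^{\ell^d}$ members.
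\end{theorem}

\noindent{\it Proof.}
A source letter is a pair $(a,t)\in\{\pm1\}^2$. The channel outputs $a$ with probability $1/2$ and an erasure otherwise. The distortion is $1\{\hat x\ne t\}$, with $\hat x\in\{\pm1\}$. We work with the correlation $E\sum_jt_j\hat X_j$, which is $\ell$ minus twice the distortion.

Let $m={\ell\choose d}$. For $a\in\{\pm1\}^\ell$, let $\phi(a)$ be the vector of the $m$ multilinear monomials of degree $d$, divided by $\sqrt m$. Let $G=(G_1,\ldots,G_\ell)$ consist of independent standard Gaussian vectors in $\mathbb R^m$, and put $p_j(a)=\langle G_j,\phi(a)\rangle$. The source has $a$ uniform and, given $a$, independent signs $t_j$ with means $\sin p_j(a)$.

Fix a set of at most $2^{\ell^d}$ maps and a small $\delta>0$. Call two words \emph{close} if their Hamming distance is at most $\delta\ell$. We show that some $G$ has three properties.

First, correlation $\theta\ell$ is attainable at rate zero, for some $\theta=\theta(d)>0$. Write $p_j=A_j+B_j$, where $A_j$ collects the monomials with no erased variable. Given $a$ and the erasures, $A_j$ and $B_j$ are independent centered Gaussians whose variances sum to one. The variance of $A_j$ tends to $2^{-d}$ in probability. The decision ${\rm sign}(\sin A_j)$ therefore has mean correlation $E[|\sin A_j|\cos B_j]\ge2\theta$. So the property holds with probability at least $\theta$ over $G$.

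Second, $\sum_j|p_j(a)-p_j(a')|\le6\sqrt{d\delta}\,\ell$ for all close pairs $a,a'$. Indeed, $|\phi(a)-\phi(a')|^2\le4d\delta$, and a $\chi^2_\ell$ variable exceeds $9\ell$ with probability at most $e^{-2\ell}$. A union bound over $4^\ell$ pairs gives this property with probability $1-o(1)$.

Third, for a map $h$ put $\bar h(a)=E[h(Y)|a]$ and
\[
F_h(G)=E_{a'}\max_{a\ {\rm close\ to}\ a'}\sum_j\bar h_j(a)\sin p_j(a'),
\]
where $a'$ is uniform. For fixed $a'$, the terms are independent, centered and bounded by one, so $EF_h\le\ell\sqrt{2h_2(\delta)}$. Since $E\phi(a')\phi(a')^T=I/m$, the function $F_h$ is $\sqrt{\ell/m}$--Lipschitz. By Gaussian concentration,
\[
F_h(G)\le\ell\big[\sqrt{2h_2(\delta)}+\delta\big]
\]
except with probability $e^{-\delta^2\ell m/2}$. As $\ell m$ has order $\ell^{d+1}$, this holds for all maps in the set with probability $1-o(1)$.

Fix such a $G$, and suppose that the set is $\epsilon$--complete. Then a random member $h$, with $h\to X\to Y$, has $I(X;h|Y)\le\epsilon\ell$ and correlation at least $(\theta-2\epsilon)\ell$. Since $I(t;h|a)\le\epsilon\ell$, Pinsker's inequality lets us replace each $t_j$ by $\sin p_j(a)$ at a total cost of $2\sqrt\epsilon\,\ell$.

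Let $S$ be the unerased set. The letters of $a$ are independent, and $S$ has the same law as its complement. Hence
\[
I(a_S;h|S)\le I(a_S;h|a_{S^c},S)=I(a;h|Y)\le\epsilon\ell,
\]
and so $I(a;h)\le2\epsilon\ell$. Marton's inequality \cite{Marton} couples $a$ with a uniform $a'$, independent of $h$, at expected Hamming distance at most $\sqrt\epsilon\,\ell$. The two words are close except with probability $\sqrt\epsilon/\delta$. The second and third properties now give
\[
\theta-2\epsilon\le2\sqrt\epsilon+2\sqrt\epsilon/\delta+6\sqrt{d\delta}+\sqrt{2h_2(\delta)}+\delta.
\]
This is false if $\delta$, and then $\epsilon$, are small enough. $\Box$

\medskip
\noindent{\bf Discussion.} Two comments may help to interpret these results.
\begin{itemize}
\item[1.] Lemma \ref{decomp} does not say that noise makes a source simple. A random code below capacity stays complicated after the channel. The lemma says that, to first order, all complexity beyond a polynomial--size circuit sits in a label that can be decoded from the output.
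\item[2.] Such a label may carry much information about $X$, but little given $Y$. For this reason the code of the next section uses binning, unlike the codes of \cite{MZ}.
\end{itemize}

\section{Complexity and the Growth Rate of $M$}

We now return to individual sequences.

\begin{theorem}[Direct Theorem]\label{code}
For every $\epsilon>0$ there are a constant $c$ and a deterministic universal code that has loss $\epsilon$ against $M$ states for all $M\ge4$ and $n\ge M^c$. Its encoder and decoder run in time at most
\[
cn+2^{(\log M)^c}.
\]
\end{theorem}

All constants in the proofs are effective, so $c=c(\epsilon)$ is computable. We can therefore let $\epsilon_n\to0$ slowly enough that $c(\epsilon_n)\log\log M_n\le\frac12\log\log n$, which gives the following.

\begin{corollary}\label{growth}
There is a universal code with running time $O(n\log\log n)$ whose loss against $M_n\ge4$ states tends to zero whenever $\log\log M_n=o(\log\log n)$.
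\end{corollary}

\noindent{\it Proof of Theorem \ref{code}.}
Fix a small $\delta$ with $1/\delta$ an integer, and round $\Delta$ up to a multiple of $\delta$. Let $\calH$ be the list of Theorem \ref{list} for accuracy $\delta$ and block length $\ell=\lceil a\log M\rceil$. Take $a$ so large that $\log M$ and all $O(\log\ell)$ terms below are at most $\delta\ell$. Take $c$ so large that all $2^{O(\ell)}$ terms below are at most $\delta n/\ell$. The constants in $O(\delta)$ and $O(\delta\ell)$ do not depend on $\delta$; the others may. Cut $x^n$ into blocks of length $\ell$, and reproduce the incomplete last block arbitrarily. Let $X\sim P$ be a uniformly chosen block.

\smallskip
\emph{The benchmark.} Suppose that $(R,\Delta)$ is $M$--achievable. As in \cite{MZ}, let $U$ consist of the decoder's state at the start of the chosen block and the bits sent during that block. This state depends only on earlier channel noise, so $U\to X\to Y$. The reproduction of all but the last $d$ letters of the block is a function of $(U,Y)$. We thus have a test channel with distortion at most $\ell(\Delta+2\delta)$. If $R\le\log\alpha$, then
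\[
I(X;U|Y)\le H(U)\le\ell R+\log M+O(\log\ell).
\]
For larger $R$, we have $I(X;U|Y)\le\ell R$ trivially. Theorem \ref{list} gives a random $(Q,h)\in\calH$ with
\begin{equation}\label{bench}
I(X;Q,h)+EL_Q(X)\le H(Y)+\ell R+O(\delta\ell)
\end{equation}
and $E\rho(X,h(Y))\le\ell(\Delta+3\delta)$.

\smallskip
\emph{Quantization.} The encoder matches this benchmark by a greedy rule, similar to the one for minimum entropy set cover \cite{HK}. Let $\bar P$ be the average of $P$ and the uniform distribution on $\calX^\ell$. Compute integers $k_Q(x)\in[L_Q(x),L_Q(x)+2]$; these are $O(\ell)$. Say that $h$ \emph{serves $x$ at level $j$} if $E[\rho(x,h(Y))|X=x]\le j\delta\ell$.

For each level $j=0,1,\ldots,1/\delta$ separately, begin with all words of $\calX^\ell$ unassigned. A \emph{candidate} is a pair $(Q,h)\in\calH$ together with an integer $k=O(\ell)$. Its set $B$ consists of the unassigned words $x$ that $h$ serves at level $j$ and that have $k_Q(x)\le k$. Its \emph{price} is $k+\lceil-\log\bar P(B)\rceil$. Choose the cheapest candidate whose set is nonempty, declare that set a cell, and give each of its words this price, denoted $p_j(x)$. Repeat as long as possible. Words left unassigned have infinite price. At the top level every word is assigned, and all finite prices are $O(\ell)$.

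Fix $(Q,h)$ and integers $j,k,p$. Let $B^*$ be the set of words served by $h$ at level $j$ with $k_Q(x)=k$ and $p_j(x)=p$, and suppose it is nonempty. When its first word was assigned, the candidate $(Q,h,k)$ was available and its set contained $B^*$. Therefore $p\le k+1-\log\bar P(B^*)$, which gives $P(B^*)\le4\cdot2^{k-p}$. Let $j(x,h)$ be the lowest level at which $h$ serves $x$. Summing over $j,k,p$, we get
\[
\sum_xP(x)\,2^{p_{j(x,h)}(x)-L_Q(x)}=O(\ell^2)\qquad\mbox{for every }(Q,h)\in\calH.
\]
Apply the inequality $E_{P'}f\le D(P'\|P)+\log E_P2^f$, with $P'$ the conditional law of $X$ given $(Q,h)$, and use (\ref{bench}). The random level $j=j(X,h)$ then satisfies
\begin{equation}\label{price}
Ep_j(X)\le H(Y)+\ell R+O(\delta\ell),\qquad\delta Ej\le\Delta+4\delta.
\end{equation}

The encoder now solves a linear program of size $2^{O(\ell)}$. It minimizes $Ep_j(X)$ over conditional laws of $j$ given $X$, subject to $\delta Ej\le\Delta+4\delta$. It assigns levels to the occurrences of each word in the resulting proportions, rounding down and giving the leftover occurrences the top level. Only $2^{O(\ell)}$ blocks are affected by rounding. From now on, $(X,j)$ denotes a uniformly chosen block and its level. It satisfies (\ref{price}), with $4\delta$ replaced by $O(\delta)$.

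\smallskip
\emph{Binning.} Let $V=(j,B)$ be the level and cell of the chosen block, and let $(Q_v,h_v)$ be the pair that created cell $v$. The weights $\pi(v)=\bar P(B)/(1+1/\delta)$ sum to at most one. Put
\[
\pi(v|y)=\frac{\pi(v)Q_v(y)}{\sum_{v'}\pi(v')Q_{v'}(y)},\qquad r(x,v)=E[-\log\pi(v|Y)\,|\,X=x].
\]
Then $r(x,v)=O(\ell)$. The denominator is a sub--probability in $y$, so its expected logarithm is at most $-H(Y)$. Hence
\[
Er(X,V)\le Ep_j(X)+\log(1+1/\delta)-H(Y)\le\ell R+O(\delta\ell).
\]
Changing one letter of $y$ changes $\log\pi(v|y)$ by a bounded amount. By McDiarmid's inequality, for each $(x,v)$ and for $\ell$ large,
\begin{equation}\label{mcd}
\Pr\{-\log\pi(v|Y)\le r(x,v)+\delta\ell\,|\,X=x\}\ge1-\delta.
\end{equation}

Identify the indices $v$ with distinct elements of a field of size $2^{m}$, where $m=O(\ell)$ exceeds all the integers $b$ used next. For a block $x$ with index $v$, the encoder sends an integer $b$ with $0\le b-r(x,v)-2\delta\ell\le2$, using $O(\log\ell)$ bits. It then sends the first $b$ bits of $\lambda v$, where $\lambda$ is a field element common to all blocks. Among the indices consistent with these bits, the decoder takes one maximizing $\pi(v'|y)$, and outputs $h_{v'}(y)$.

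On the event in (\ref{mcd}), at most $2^{r(x,v)+\delta\ell}$ indices are as likely as $v$. For uniform $\lambda$, each other index collides with $v$ with probability $2^{-b}$. The average error probability is thus at most $\delta+2^{-\delta\ell}$. The encoder tries all $\lambda$ and keeps the best.

The resulting decoding table has $2^{O(\ell)}$ bits and is sent as a header. The total rate is $R+O(\delta)$, and the distortion is $\Delta+O(\delta)$. Counting the blocks and using the tables takes time $O(n)$. The design takes time $2^{{\rm poly}(\ell)}{\rm polylog}(n)$, which is at most $2^{{\rm poly}(\ell)}+O(n)$. Choosing $\delta$ small and enlarging $c$ completes the proof. $\Box$

\medskip
The loss in Corollary \ref{growth} tends to zero very slowly. With unlimited computation, block codes of length proportional to $\log n$ attain the LZ redundancy \cite{MZ}. We now show that efficient codes cannot.

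\begin{theorem}[Converse Theorem]\label{hard}
There are a DMC, a distortion measure and constants $a,b>0$ with the following property. Given a 3SAT formula of size $N$, let $M=2^{\lceil a\log^3N\rceil}$ and $n\ge M$. Satisfiability can be decided with bounded error in randomized time ${\rm poly}(n)$, using a constant number of calls to any universal code of length $n$ whose loss against $M$ states is $b/\log M$.
\end{theorem}

\begin{corollary}\label{nolz}
For this channel and distortion measure:
\begin{itemize}
\item[(i)] Unless NP has randomized quasi--polynomial algorithms, there is no $\theta>0$ for which a polynomial--time code has loss $O([(\log M+\log\log n)/\log n]^\theta)$ for all $M$ and $n$.
\item[(ii)] Unless 3SAT can be solved in randomized time $2^{O(\sqrt N)}$, there is a sequence $M_n=2^{O((\log\log n)^3)}$ against which no polynomial--time code has loss $o((\log\log n)^{-3})$.
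\end{itemize}
\end{corollary}

For (i), take $\log n=\lceil(\log M)^{1+2/\theta}\rceil$ in the theorem. For (ii), take $\log n=\lceil\sqrt N\rceil$. The sequence in (ii) lies within the range of Corollary \ref{growth}, so the slow convergence there is unavoidable.

\medskip
\noindent{\it Proof of Theorem \ref{hard}.}
Fix a small constant $\gamma>0$, and put $\eta=\gamma/8$. Let $q$ be a power of two with $\log q\ge24/\gamma$. The source alphabet consists of \emph{share letters} $0,1$ and \emph{target letters} $(K,T)\in\{1,\ldots,q\}\times\{0,1\}$. A share letter is erased with probability $1/2$ and incurs no distortion. A target letter is always erased, and it incurs distortion one unless it is reproduced exactly.

H{\aa}stad \cite{Hastad} gives a polynomial--time reduction from 3SAT to systems of equations $z_{v_1}+z_{v_2}+z_{v_3}=B$ modulo 2, each on three distinct variables. If the formula is satisfiable, some assignment $z$ satisfies a fraction $1-\eta$ of the equations. Otherwise, none satisfies more than a fraction $1/2+\eta$.

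Let $e=(v_1,v_2,v_3,B)$ be a uniform equation with its variables in random order. For functions $g_i$ from the variables to $[-1,1]$, define the symmetric trilinear form
\[
\Psi(g_1,g_2,g_3)=E[(-1)^Bg_1(v_1)g_2(v_2)g_3(v_3)].
\]
In the unsatisfiable case, $|\Psi(g,g,g)|\le2\eta$, by randomized rounding and by negating $g$. Polarization then gives
\begin{equation}\label{sound}
\Psi(g_1,g_2,g_3)\le\frac{8\cdot27}{48}\cdot2\eta=9\eta.
\end{equation}

\smallskip
\emph{The source.} We use secret sharing to make the channel erase whole strings, as in \cite{GIKOS}. A \emph{secret} is a variable $v$ together with a key $K\in\{1,\ldots,q\}$, written in $m=\Theta(\log N)$ bits. Append $m^3$ fresh random bits and multiply by a fixed binary matrix with $2m^3$ rows. The result is a \emph{field} of $2m^3$ share letters.

Call an erasure pattern \emph{open} if the unerased rows have full column rank; then the secret can be recovered. Call it \emph{closed} if the last $m^3$ columns of these rows have full row rank; then the observed letters are independent of the secret. The number of unerased rows is at least $m^3+2m$ with probability $1/2-o(1)$, and it is at most $m^3-m$ with probability $1/2-o(1)$. For a uniformly random matrix, the respective rank condition then fails with probability at most $2^{-m}$. So, with high probability over the matrix, open and closed patterns each have probability $1/2-o(1)$. The reduction draws the matrix once.

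A block has length $\ell=6m^3+3$ and is generated as follows. Draw $e$, independent uniform keys $K_1,K_2,K_3$, and bits $T=(T_1,T_2,T_3)$ uniform subject to $T_1+T_2+T_3=B$. Write three fields with secrets $(v_i,K_i)$, followed by the three targets $(K_i,T_i)$. The sequence $x^n$ consists of $n'=\lfloor n/\ell\rfloor$ independent blocks, padded with zeros.

\smallskip
\emph{Satisfiable formulas.} An encoder that knows $z$ sends the two bits $T_1+z_{v_1}$ and $T_2+z_{v_2}$ for each block. If $z$ satisfies $e$, their sum is $T_3+z_{v_3}$. The decoder can then reproduce target $i$ whenever field $i$ is open. This pair has delay two and $2^{O(\ell)}$ states, which is at most $M$ for suitable $a$. With high probability, $z$ violates the equations of at most $2\eta n'$ blocks. In that case, the pair
\[
R=2/\ell,\qquad\Delta=(3/2+\gamma/3)/\ell
\]
is $M$--achievable.

Take $b=\gamma/8$ and $a$ large enough that $\log M\ge\ell$. Run the universal code with this $\Delta$. Modify it so that any message longer than $(2+\gamma/2)n'$ bits is replaced by the empty string, which is decoded arbitrarily. For a satisfiable formula, the modified code makes at most $3/2+\gamma/2+o(1)$ errors per block, on average over the source and the channel.

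\smallskip
\emph{Unsatisfiable formulas.} We claim that the modified code now makes more than $3/2+\gamma$ errors per block on average. Suppose not. Let $X$ be a uniformly chosen block. Let $U$ consist of the message, the position of the block, and the side information of all other blocks. The message has entropy at most $(2+\gamma)n'$, and the blocks are independent. The usual W--Z chain rule argument \cite{WZ76} gives $U\to X\to Y$ and
\[
I(X;U|Y)\le2+\gamma.
\]
Write $X=(\Theta,T)$, where $\Theta$ consists of $e$, the keys and the sharing randomness. The erasure patterns are part of $Y$ and are independent of $(X,U)$. Each of the eight open/closed configurations has probability at least $1/9$.

Given that field $i$ is closed, $K_i$ is independent of $Y$, and $U$ carries at most $5$ bits about it given $Y$. By Fano's inequality, $K_i$ is then guessed with probability at most $6/\log q\le\gamma/4$. Closed fields thus account for at least $3/2-\gamma/2$ errors, so open fields account for at most $2\gamma$. Conditional on any one configuration, its open fields account for at most $18\gamma$ errors.

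Consider the configuration with all fields open. Fano's inequality gives $H(T|U,\Theta)\le h_2(18\gamma)+36\gamma$. We have $H(T|\Theta)=2$ and $I(X;U|Y)=I(\Theta;U|Y)+I(T;U|\Theta)$. Consequently,
\[
I(\Theta;U|Y)\le\gamma':=37\gamma+h_2(18\gamma).
\]

Now draw, independently for each field $i$, a view $Y_i^c$ through a closed pattern and a view $Y_i^o$ through an open pattern. Write $Y^c=(Y_1^c,Y_2^c,Y_3^c)$, so that $I(\Theta;U|Y^c)\le9\gamma'$. Let $\hat T_i$ be the decoder's guess of $T_i$ when it is given $U$, the view $Y_i^o$, and the closed views of the other two fields. All three guesses are correct, and hence sum to $B$, with probability at least $1-54\gamma$.

By Pinsker's inequality, the joint law of $\Theta$, $U$ and the views is within total variation $3\sqrt{\gamma'}$ of the law in which $U$ is generated from $Y^c$ alone. Under the latter law, and given $(U,Y^c)$, the equation $e$ is uniform and the guesses are independent randomized functions of $v_1$, $v_2$ and $v_3$, respectively. By (\ref{sound}), they sum to $B$ with probability at most $1/2+9\eta/2$. Therefore
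\[
1-54\gamma-3\sqrt{\gamma'}\le1/2+9\eta/2,
\]
which is false for small $\gamma$. This proves the claim.

The two cases differ by a constant in the mean number of errors per block. A constant number of independent simulations distinguishes them. $\Box$

\medskip
\noindent{\bf Discussion.} We close this section with three comments.
\begin{itemize}
\item[1.] Apart from the benchmark step, the proof of Theorem \ref{code} applies to any given distribution on $\calX^\ell$. It approximates the W--Z rate--distortion curve of that distribution, within $\epsilon\ell$ in both coordinates, in time quasi--polynomial in the alphabet size $\alpha^\ell$.
\item[2.] A gap remains at fixed $\epsilon$. We do not know whether polynomial time suffices for all $M_n=n^{o(1)}$. Theorem \ref{listconv} shows only that no source--independent list of decoders is short enough to be searched in that time.
\item[3.] The exponent $c(\epsilon)$ given by our proof is very large. The results concern growth rates and do not yield a practical compressor.
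\end{itemize}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\begin{center}
{\bf Proof of Lemma \ref{core}}
\end{center}

Logarithms are natural here, which only rescales $\kappa$. Identify $\calY$ with $\{1,\ldots,\beta\}$, and let $\xi$ denote a standard Gaussian vector in $\mathbb R^\ell$. For densities with finite second moments, let $H(q)$ be differential entropy, $d_W$ the quadratic Wasserstein distance, and
\[
J(q)=E_q|\nabla\ln q|^2,\qquad J(q\|\mu)=E_q|\nabla\ln(q/\mu)|^2.
\]
Let $q_v$ be the result of adding $\sqrt v\,\xi$ to a vector with law $q$. We use four standard facts.
\begin{itemize}
\item[(F1)] $J(q_v)$ is nonincreasing in $v$ and is at most $\ell/v$. Moreover, $\frac{d}{dv}H(q_v)=\frac12J(q_v)$ and $\frac d{dv}D(q_v\|\mu_v)=-\frac12J(q_v\|\mu_v)$ \cite{Verdu}.
\item[(F2)] $H(q')-H(q)\le d_W(q,q')\sqrt{J(q)}$. This is the HWI inequality \cite{OV}, relative to Lebesgue measure.
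\item[(F3)] Let $p$ be a product of laws on $\mathbb R$, each being a law on $[1,\beta]$ convolved with a centered Gaussian of variance in $[\tau,2\tau]$. Then $d_W^2(q,p)\le C_0J(q\|p)$, with $C_0$ depending only on $\beta$ and $\tau$. Indeed, the factors satisfy a uniform logarithmic Sobolev inequality \cite{BGMZ}, which tensorizes and implies Talagrand's inequality \cite{OV}.
\item[(F4)] Let $\tmu\propto e^{\tG}$ be a density, with $\tG$ smooth and $\nabla\tG$ Lipschitz. The diffusion $dZ_u=\nabla\tG(Z_u)du+\sqrt2\,dB_u$ leaves $\tmu$ invariant. From any starting point, its laws $q^u$ satisfy $\int_1^\infty J(q^u\|\tmu)du\le D(q^1\|\tmu)$ \cite{BGL}.
\end{itemize}

Choose $\tau\in(0,1)$ so that a centered Gaussian of variance $2\tau$ has absolute value at least $1/4$ with probability at most $\kappa/2$. Let $\eta\in(0,1)$ be small. Constants denoted $C_0$ depend only on $\beta$ and $\tau$, and constants denoted $C$ may also depend on $\eta$. No constant depends on $\ell$ or $\nu$.

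Let $Y\sim\nu W$, and let $\mu_t=e^{G_t}$ be the density of $Y+\sqrt t\,\xi$. The gradient of $G_t$ at $y$ is $(E[Y|y]-y)/t$, and its Hessian is ${\rm Cov}(Y|y)/t^2-I/t$. Thus, for $t\in[\tau,2\tau]$,
\begin{equation}\label{tame}
|G_t(0)|\le C_0\ell,\qquad|\nabla G_t(y)|\le C_0(\sqrt\ell+|y|),\qquad\nabla^2G_t\succeq-I/\tau.
\end{equation}
The Hessian has no useful upper bound, and this is the main difficulty. Steps 1--4 construct a density that is nearly the output of a small circuit and has small Fisher information relative to some $\mu_{t'}$. Step 5 converts it into $\nu'$.

\medskip
\noindent{\bf Step 1: choice of the noise level.}
Divide $[\tau,2\tau]$ into $\lceil1/(\tau\eta)\rceil$ intervals of equal length $s$. By (F1), one of them, $[t,t+s]$, satisfies $J(\mu_t)-J(\mu_{t+s})\le\eta\ell$. Write $G=G_t$ and $\mu=\mu_t$, and define
\[
\Gamma(y)=\frac2s\big[G(y)-EG_{t+s}(y+\sqrt s\,\xi)\big],\qquad\calE(q)=J(q)-E_q\Gamma.
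\]
By (\ref{tame}), $|\Gamma(0)|\le C\ell$ and $|\nabla\Gamma(y)|\le C(\sqrt\ell+|y|)$. By (F1),
\begin{equation}\label{good}
E_\mu\Gamma=\frac2s[H(\mu_{t+s})-H(\mu)]\ge J(\mu)-\eta\ell.
\end{equation}
Also by (F1), every $q$ with $J(q)<\infty$ satisfies
\begin{align}
\frac1s\int_0^sJ(q_v\|\mu_{t+v})\,dv&=\frac2s[D(q\|\mu)-D(q_s\|\mu_{t+s})]\nonumber\\
&=\frac2s[H(q_s)-H(q)]-E_q\Gamma\ \le\ \calE(q).\label{energy}
\end{align}
In particular, $\calE\ge0$. Our aim is a simple $q$ for which $\calE(q)$ is small.

\medskip
\noindent{\bf Step 2: a density with bounded curvature and small $\calE$.}
Let $\Phi=|\nabla G|^2-\Gamma$. Then $E_\mu\Phi\le\eta\ell$ by (\ref{good}), and $E_\mu\Phi^2\le C\ell^2$. By the one--sided Chebyshev inequality and Markov's inequality, the compact set
\[
A=\{a:\ \Phi(a)\le2\eta\ell,\ |a|^2\le C\ell\}
\]
has $\mu(A)\ge1/C$, for suitable $C$. For $a\in A$, put
\[
g_a(y)=G(a)+\langle\nabla G(a),y-a\rangle-|y-a|^2/\tau.
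\]
The Hessian bound in (\ref{tame}) gives
\begin{equation}\label{below}
g_a(y)\le G(y)-|y-a|^2/(2\tau).
\end{equation}
Each function $g_a(y)+|y|^2/\tau$ is affine, with slope of norm at most $C\sqrt\ell$. Their maximum $\psi$ over $a\in A$ is therefore convex and $C\sqrt\ell$--Lipschitz. For a small $\delta>0$, define
\[
\psi_\delta(y)=\min_z\Big\{\psi(z)+\frac{|y-z|^2}{2\delta}\Big\},\qquad\tG(y)=\psi_\delta(y)-\frac{|y|^2}{\tau}.
\]
The Moreau envelope $\psi_\delta$ satisfies $\psi-C\delta\ell\le\psi_\delta\le\psi$, and its gradient is $(1/\delta)$--Lipschitz. So $\nabla\tG$ is Lipschitz with constant $L=1/\delta+2/\tau$. Moreover, $\tG\le G$ everywhere and $\tG\ge G-C\delta\ell$ on $A$. Let $\tmu\propto e^{\tG}$. By Jensen's inequality, for $\ell\ge1/\delta$,
\begin{equation}\label{gap}
E_{\tmu}[G-\tG]\le-\ln\int e^{\tG}\le C\delta\ell+\ln\frac1{\mu(A)}\le C\delta\ell.
\end{equation}

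Fix $y$, and let $z$ attain the minimum defining $\psi_\delta(y)$. Then $|y-z|\le C\delta\sqrt\ell$, and $\nabla\psi_\delta(y)$ is a subgradient of $\psi$ at $z$. Hence $\nabla\tG(y)$ is a convex combination of the vectors
\[
\nabla g_a(y)=\nabla G(a)-2(y-a)/\tau,
\]
over those $a$ that attain the maximum defining $\psi(z)$. By the bound on the slopes, each such $a$ has $g_a(y)\ge\tG(y)-C\delta\ell$. By (\ref{below}), it therefore has
\[
|y-a|^2\le r(y)^2:=2\tau[G(y)-\tG(y)+C\delta\ell].
\]
Using $|\nabla G(a)|^2\le\Gamma(a)+2\eta\ell$ and the bound on $\nabla\Gamma$, we obtain
\[
|\nabla\tG(y)|^2\le\Gamma(y)+2\eta\ell+C[\sqrt\ell\,r(y)+r(y)^2].
\]
By (\ref{gap}), $E_{\tmu}r^2\le C\delta\ell$. We can thus fix $\delta$, depending only on $\beta$, $\tau$ and $\eta$, so that
\begin{equation}\label{smooth}
J(\tmu)<E_{\tmu}\Gamma+3\eta\ell,\qquad J(\tmu)+E_{\tmu}|y|^2<C\ell.
\end{equation}
Convolving $\psi_\delta$ with a sufficiently narrow smooth bump changes it and its gradient uniformly by as little as we wish, and does not increase $L$. So we may assume that $\tG$ is smooth.

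\medskip
\noindent{\bf Step 3: starting the diffusion at one point.}
Run the diffusion of (F4) with $Z_0\sim\tmu$, and let $q^{z,u}$ be the law of $Z_u$ given $Z_0=z$. By Girsanov's theorem and stationarity, the divergence of $q^{Z_0,1}$ from the Gaussian law $N(Z_0,2I)$ has mean at most $J(\tmu)/4$. That Gaussian density is bounded by one, so $-H(Z_1|Z_0)\le C\ell$. Also $H(Z_1)\le C\ell$, by the second moment bound. Hence
\[
ED(q^{Z_0,1}\|\tmu)=I(Z_0;Z_1)\le C\ell.
\]
By (F4), for each $T>1$ there is $u\in[1,T]$ with $EJ(q^{Z_0,u}\|\tmu)\le C\ell/(T-1)$. For a large constant $T$, the triangle inequality in $L^2$ gives $EJ(q^{Z_0,u})\le J(\tmu)+\eta\ell$. The laws $q^{Z_0,u}$ average to $\tmu$, so (\ref{smooth}) yields
\[
E\calE(q^{Z_0,u})\le4\eta\ell.
\]

Let $\hat Z$ be the Euler approximation of $Z_u$ with $K$ equal steps, using the same starting point and Brownian motion. By stationarity, the diffusion moves by at most $C\sqrt{T\ell/K}$ in $L^2$ within one step, for $K\ge T$. Gronwall's inequality then gives $E|Z_u-\hat Z|^2\le\eta\ell$ for a large constant $K$.

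The quantities $\calE(q^{z,u})$, $E[|Z_u-\hat Z|^2|Z_0=z]$ and $E[|\hat Z|^2|Z_0=z]$ are nonnegative. By Markov's inequality, there is a starting point $z$ for which they are at most $16\eta\ell$, $4\eta\ell$ and $C\ell$, respectively. Fix this $z$. By (\ref{energy}), there is $v\in[0,s]$ such that the density $q^*$ of $Z^*=Z_u+\sqrt v\,\xi$ satisfies
\begin{equation}\label{stat}
J(q^*\|\mu_{t'})\le16\eta\ell,\qquad t'=t+v\in[\tau,2\tau].
\end{equation}

\medskip
\noindent{\bf Step 4: a circuit.}
The vector $\hat Z+\sqrt v\,\xi$ is a function $F$ of a standard Gaussian vector of dimension $(K+1)\ell$. Its Lipschitz constant is at most $\Lambda=e^{LT}\sqrt{2T}+1$, which does not depend on $\ell$. The Jacobian of $F$ has rank at most $\ell$. Hence truncating the Hermite expansion of $F$ at degree $d$ causes mean square error at most
\[
\frac{E\|\nabla F\|_{\rm HS}^2}{d+1}\le\frac{\Lambda^2\ell}{d+1}\le\eta\ell
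\]
for a large constant $d$. The truncation has $\ell^{O(d)}$ coefficients, each at most $C\sqrt\ell$ in absolute value.

Round these coefficients to $O(\log\ell)$ bits. Replace each Gaussian coordinate by a quantized version, generated from $O(\log\ell)$ fair bits by a table of quantiles. The degree is constant, so these changes cause mean square error at most $\eta\ell$. We obtain a circuit of size $\ell^{O(1)}$ whose real--valued output $Z^\circ$ is coupled with $Z^*$ so that
\begin{equation}\label{circ}
E|Z^\circ-Z^*|^2\le16\eta\ell.
\end{equation}

\medskip
\noindent{\bf Step 5: back to the channel input.}
Let $p_x$ be the density of $Y+\sqrt{t'}\,\xi$ given $X=x$. Because the channel is memoryless, $p_x$ is a product of the kind in (F3). Put $f=q^*/\mu_{t'}$, and define
\[
\nu'(x)=\nu(x)\int fp_x,\qquad q^x=\frac{fp_x}{\int fp_x},\qquad q'=\sum_x\nu'(x)p_x.
\]
Then $\nu'\ll\nu$ and $q^*=\sum_x\nu'(x)q^x$. Moreover,
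\[
\sum_x\nu'(x)J(q^x\|p_x)=\sum_x\nu(x)\int|\nabla\ln f|^2fp_x=J(q^*\|\mu_{t'}).
\]
By (F3) and (\ref{stat}),
\begin{equation}\label{close}
d_W^2(q^*,q')\le C_0\eta\ell.
\end{equation}
It follows that $E_{q^*}|y|^2\le C_0\ell$, and then from (\ref{tame}) and (\ref{stat}) that $J(q^*)\le C_0\ell$.

We now use continuity of entropy in the Wasserstein distance, in the manner of \cite{PW}. By (F2), (\ref{tame}) and (\ref{close}),
\[
D(q^*\|\mu_{t'})-D(q'\|\mu_{t'})=H(q')-H(q^*)+E_{q'}G_{t'}-E_{q^*}G_{t'}\le C_0\sqrt\eta\,\ell.
\]
The backward channel from $Y+\sqrt{t'}\,\xi$ to $X$ takes $q^*$ to $\nu'$ and $\mu_{t'}$ to $\nu$. Adding Gaussian noise takes $\nu'W$ to $q'$ and $\nu W$ to $\mu_{t'}$. Data processing therefore gives
\[
D(\nu'\|\nu)\le D(q^*\|\mu_{t'})\le D(q'\|\mu_{t'})+C_0\sqrt\eta\,\ell\le D(\nu'W\|\nu W)+C_0\sqrt\eta\,\ell.
\]
This proves (a) for small $\eta$.

Finally, let $Y'\sim\nu'W$. By (\ref{circ}) and (\ref{close}), the vector $Y'+\sqrt{t'}\,\xi$ can be coupled with $Z^\circ$ at mean square distance $C_0\eta\ell$. Round each coordinate of $Z^\circ$ to the nearest letter. The result differs from $Y'_i$ only if the noise or the coupling error in coordinate $i$ is at least $1/4$ in absolute value. The expected number of such coordinates is at most $\kappa\ell/2+16C_0\eta\ell$. For small $\eta$ this is at most $\kappa\ell$, which proves (b). $\Box$

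\begin{thebibliography}{99}
\bibitem{Austin} T.~Austin, ``Measure concentration and the weak Pinsker property,'' {\it Publ.\ Math.\ IH\'ES}, vol.~128, 2018.
\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BCESZ} K.~Balasubramanian, S.~Chewi, M.~A.~Erdogdu, A.~Salim, and M.~Zhang, ``Towards a theory of non--log--concave sampling: first--order stationarity guarantees for Langevin Monte Carlo,'' arXiv:2202.05214, 2022.
\bibitem{Baliga} K.~Baliga, ``Learning a distribution can be exponentially easier than learning its score,'' arXiv:2612.27425, 2026.
\bibitem{BGMZ} J.-B.~Bardet, N.~Gozlan, F.~Malrieu, and P.-A.~Zitt, ``Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence,'' {\it Bernoulli}, vol.~24, 2018.
\bibitem{BV} R.~Bruno and U.~Vaccaro, ``The information bottleneck and the privacy funnel are NP--hard,'' arXiv:2610.22272, 2026.
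\bibitem{GIKOS} S.~Garg, Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai, ``Cryptography with one--way communication,'' {\it Proc.\ CRYPTO}, 2015.
\bibitem{HK} E.~Halperin and R.~M.~Karp, ``The minimum--entropy set cover problem,'' {\it Theoret.\ Comput.\ Sci.}, vol.~348, 2005.
\bibitem{Hastad} J.~H{\aa}stad, ``Some optimal inapproximability results,'' {\it J.\ ACM}, vol.~48, 2001.
\bibitem{JVW} S.~Jalali, S.~Verd\'u, and T.~Weissman, ``A universal scheme for Wyner--Ziv coding of discrete sources,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~56, 2010.
\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, ``A remark on regularization in Hilbert spaces,'' {\it Israel J.\ Math.}, vol.~55, 1986.
\bibitem{LMRRW} K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman, and D.~X.~Wu, ``Locally stationary distributions: a framework for analyzing slow--mixing Markov chains,'' arXiv:2405.20849, 2024.
\bibitem{Marton} K.~Marton, ``A simple proof of the blowing--up lemma,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~32, 1986.
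\bibitem{MZ} N.~Merhav and J.~Ziv, ``On the Wyner--Ziv problem for individual sequences,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~52, 2006; arXiv:cs/0505010.
\bibitem{Montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' {\it European Trans.\ Telecommun.}, vol.~19, 2008.
\bibitem{OV} F.~Otto and C.~Villani, ``Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,'' {\it J.\ Funct.\ Anal.}, vol.~173, 2000.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~62, 2016.
\bibitem{RM} A.~Reani and N.~Merhav, ``Efficient on--line schemes for encoding individual sequences with side information at the decoder,'' arXiv:0908.1510, 2009.
\bibitem{TTV} L.~Trevisan, M.~Tulsiani, and S.~Vadhan, ``Regularity, boosting, and efficiently simulating every high--entropy distribution,'' {\it Proc.\ IEEE Conf.\ Computational Complexity}, 2009.
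\bibitem{Verdu} S.~Verd\'u, ``Mismatched estimation and relative entropy,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~56, 2010.
\bibitem{WZ76} A.~D.~Wyner and J.~Ziv, ``The rate--distortion function for source coding with side information at the decoder,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~22, 1976.
\bibitem{Ziv78} J.~Ziv, ``Coding theorems for individual sequences,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~24, 1978.
\bibitem{ZL78} J.~Ziv and A.~Lempel, ``Compression of individual sequences via variable--rate coding,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~24, 1978.
\end{thebibliography}

\end{document}
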